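# Bottomonium spectrum without a fitted potential: two-sided bounds on the F-wave levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark models obtain the missing bottomonium states from a chosen potential with fitted parameters. We show that three measured levels locate the lowest F-wave multiplet without such a fit. We prove two-sided inequalities among four Schrödinger levels for a class of potentials that contains the Cornell, logarithmic, power-law and Richardson forms. They are independent of the quark mass and exact for the harmonic oscillator. With the recently measured 1D triplet they place the 1F centroid between 10351 and 10375 MeV, an interval seven times narrower than the one given by the known level-spacing theorems. Concavity of the potential alone gives a lower limit of 10334 MeV.

## I. INTRODUCTION

### A. Experimental situation

The two lowest P-wave multiplets of bottomonium are complete. Their spin-weighted centroids, collected in Ref. [1], are

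$$M(1P)=9899.9\ {\rm MeV},\qquad M(2P)=10260.2\ {\rm MeV}, \tag{1}$$

with errors below 0.4 MeV.

Until recently only the $J=2$ member of the 1D triplet was known. In 2026 the Belle and Belle II Collaborations reported evidence for the $J=1$ and $J=3$ members, at $4.8\sigma$ and $3.0\sigma$ [2]. They find the $J=2$ state at $10167.0\pm1.0\pm0.2$ MeV. The $J=1$ state is $11.8\pm1.5\pm0.4$ MeV below it and the $J=3$ state is $7.6\pm2.4\pm0.6$ MeV above it. Adding errors in quadrature gives the centroid

$$M(1D)=10168.2\pm1.6\ {\rm MeV}. \tag{2}$$

The next orbital excitation, 1F, has not been observed.

### B. Theoretical tools

The constituent quark model of Segovia, Ortega, Entem and Fernández [1] puts the singlet $h_{b3}(1F)$ at 10322 MeV. A screened potential gives 10339 MeV [3], and the relativized quark model gives 10355 MeV [4]. None of these figures has a controlled error.

Lattice NRQCD finds F-wave masses of 10367(18), 10369(17) and 10383(16) MeV, with statistical errors only [5]. A relativistic lattice study identifies the multiplet at a pion mass of 391 MeV [6]. Approximate spacing rules for power-law potentials were given in Ref. [7].

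A different approach seeks statements valid for whole classes of potentials (see Ref. [8] for reviews). Let $E(n,l)$ be the level with $n$ radial nodes and angular momentum $l$. Three results bear on the 1F mass:

1. If $V'/r$ is decreasing, then $E(n+1,l)\le E(n,l+2)$ [9].
2. Under the same condition, the spacings $E(0,l+1)-E(0,l)$ decrease with $l$ [10].
3. If $r^2V'$ is increasing, the ratio of two successive such spacings is at least its Coulomb value [11]. For the 1P, 1D and 1F levels this value is $7/20$.

The first condition holds for every increasing concave potential, and the static potential of a gauge theory is of this kind [12]. With Eqs. (1) and (2), these results give

$$10262\ {\rm MeV}<M(1F)<10437\ {\rm MeV}. \tag{3}$$

They are the closest earlier work known to us. No bound on the spacing ratio that holds for all concave potentials can lower the upper limit below 10411 MeV, because it must admit the linear potential.

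We go further by using the radial excitation 2P to control the orbital spacing. As in the works above, we identify centroids with the eigenvalues of a nonrelativistic Hamiltonian with a local central potential.

Several of our tools are established ones. Factorization and Wronskian comparison underlie the level-ordering theorems [8,9]. Monotonicity of the logarithmic derivative of a ratio of radial eigenfunctions is an idea of Ashbaugh and Benguria [13]. Bounds on radii from level spacings go back to Bertlmann and Martin [14], and one step below is Bazley's lower-bound method [15].

Section II presents the results and compares them with data and models. Section III summarizes. Appendix A describes the class of potentials, and Appendix B contains the proofs.

## II. RESULTS AND DISCUSSION

### A. Relations among four levels

Fix $L\ge1$ and define

$$\Delta=E(0,L)-E(0,L-1),\qquad \delta=\frac{E(0,L+1)-E(0,L)}{\Delta},\qquad w=\frac{E(1,L-1)-E(0,L)}{\Delta}. \tag{4}$$

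For $L=2$, the 1P, 1D and 2P levels determine $\Delta$ and $w$, and $\delta$ locates 1F.

Throughout, $V$ is continuous for $r>0$, at most Coulomb singular at the origin, and $O(r^2)$ at infinity. The input levels lie below the continuum.

The local exponent of an increasing potential is $\nu(r)=1+rV''/V'$. We say that $V$ belongs to the class $\mathcal P$ if $V\in C^3(0,\infty)$, $V'>0$, $V\to\infty$ at large $r$, and

$$-\tfrac12\,(4-\nu^2)\ \le\ r\,\frac{d\nu}{dr}\ \le\ 4-\nu^2 . \tag{5}$$

This condition limits how fast the exponent changes and introduces no parameter. Appendix A shows that the usual confining potentials satisfy it. It also shows that the screened potential of Ref. [1] is covered up to level shifts below 10 eV.

For $y\ge1$ define

$$a_0=\frac{y^2-1}{y^2+y+2L+1},\qquad R_0=\frac{2y+2L+1}{1-a_0},\qquad W(y)=\frac{1-2L(y-1)^2/R_0}{1+a_0R_0}. \tag{6}$$

**Theorem 1.** *Let $V\in\mathcal P$. For any quark mass,*

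$$\delta\ \le\ \frac{(L+1)(1+w)^2+2}{L(1+w)^2+6}. \tag{7}$$

*If $w\ge1/4$, then for every $y\ge1$ with $W(y)<w$,*

$$\delta\ >\ 1-2a_0=\frac{2L+3+y-y^2}{2L+1+y+y^2}. \tag{8}$$

The harmonic oscillator has $w=\delta=1$. Near this point Eq. (7) and the optimized Eq. (8) both reduce to $1-2(1-w)/(2L+3)$, so the width of the interval is of order $(1-w)^2$.

A weaker lower bound needs no condition on the shape.

**Theorem 2.** *Let $y\ge1$ and $R_1=2L-1+(1+y)^2$. Suppose that*

$$2L(y-1)\le wR_1,\qquad wy^2+\frac{2L(y-1)^2}{R_1}\ge1. \tag{9}$$

*Then, for any potential and any quark mass,*

$$E(0,L+1)-E(0,L)\ \ge\ \min\left\{\frac{(2L+2)\Delta}{R_1},\ E(1,L)-E(0,L)\right\}. \tag{10}$$

A level that is not bound is understood here as the continuum threshold.

### B. The known levels

Table I compares Theorem 1 with cases in which all four levels are available.

**TABLE I.** Bounds on $\delta$ from Eqs. (7) and (8), rounded outwards. The model rows use the published singlet masses.

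| Input | $L$ | $w$ | $y$ | Lower bound | Actual $\delta$ | Upper bound |
|---|---|---|---|---|---|---|
| Linear potential [16] | 2 | 0.717 | 1.17 | 0.902 | 0.905 | 0.912 |
| Model of Ref. [1] | 2 | 0.480 | 1.38 | 0.781 | 0.816 | 0.826 |
| Model of Ref. [3] | 2 | 0.414 | 1.46 | 0.736 | 0.762 | 0.800 |
| Model of Ref. [4] | 2 | 0.383 | 1.50 | 0.714 | 0.778 | 0.788 |
| Measured 1S, 1P, 2S | 1 | 0.258 | 1.77 | 0.460 | 0.589 | 0.682 |
| Measured 1P, 1D, 2P | 2 | 0.343 | 1.56 | 0.681 | unknown | 0.772 |

For the linear potential the interval has a width of one percent. The $L=1$ row uses the centroids $M(1S)=9444.7$ MeV and $M(2S)=10017.2$ MeV from the data in Ref. [1]. It is a test against experiment, and the measured 1D level lies inside the interval.

The model of Ref. [4] has relativistic kinematics, so the theorem does not apply to it. It nevertheless satisfies both bounds.

### C. The F-wave levels

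Equations (1) and (2) give $\Delta=268.3$ MeV and $w=0.3429$. For $y=1.56$ one finds $a_0=0.15940$, $R_0=9.6598$ and $W=0.3426<w$. Theorem 1 then yields

$$\boxed{\,10350.9\ {\rm MeV}<M(1F)\le10375.2\ {\rm MeV}\,} \tag{11}$$

for every potential in $\mathcal P$ that reproduces the three input levels. The experimental error in Eq. (2) moves the lower end by about 1 MeV and the upper end by about 2 MeV. The interval is 24 MeV wide, against 175 MeV in Eq. (3).

For a general increasing concave potential we use Theorem 2 with $y=1.59$, for which $R_1=9.7081$ and both conditions (9) hold. This gives $M(1F)\ge\min\{10334\ {\rm MeV},\,M(2D)\}$.

Result 1 of Sec. I B gives $M(2D)\ge M(3S)$. Since the $\Upsilon(3S)$ mass is 10355.2 MeV, the 3S centroid exceeds 10334 MeV unless its hyperfine splitting is above 84 MeV. That would exceed even the 1S splitting of 62 MeV. Excluding this possibility, every concave potential that reproduces these levels has

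$$M(1F)\ge10334\ {\rm MeV}. \tag{12}$$

The value 10322 MeV of Ref. [1] lies 29 MeV below the interval (11), and it also lies below the limit (12). The deficit is inherited from the 1D level of that model, which is 45 MeV too low. No choice of concave potential and quark mass can reproduce the measured levels and keep that 1F mass.

The value of Ref. [3] is 12 MeV below the interval (11). The value of Ref. [4] lies inside it, and the lattice results of Ref. [5] are compatible with it.

The singlet states are expected very close to the centroids. Equation (11) then places the photon in $h_{b3}(1F)\to\eta_{b2}(1D)\gamma$ between 181 and 205 MeV.

## III. SUMMARY AND CONCLUSIONS

We have proved that the first radial excitation bounds the next orbital spacing from both sides, for all potentials in $\mathcal P$ and all quark masses. For bottomonium this replaces a set of fitted predictions with the interval 10351–10375 MeV for the 1F centroid. Concavity alone gives the lower limit 10334 MeV, where the earlier theorems gave about 10260 MeV.

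These are statements about local potential models, not about full QCD. They include relativistic and coupled-channel effects only insofar as these can be absorbed in the potential. A measured centroid outside the interval would therefore exclude the whole class at once.

We do not claim that the bounds are optimal away from $w=1$. We have not treated the fine structure, the decay widths, or the 2D and 1G levels.

## Appendix A: THE CLASS OF POTENTIALS

### 1. Equivalent form

Put $x=r^2$ and $g=dV/dx$, and let a dot denote $r\,d/dr$. Since $\dot g=(\nu-2)g$, differentiation gives

$$\frac{d^2g^{-1/2}}{dx^2}=-\frac{g^{-1/2}}{16x^2}\,(2\dot\nu+4-\nu^2),\qquad \frac{d^3(xV)}{dx^3}=\frac{g}{4x}\,(\dot\nu-4+\nu^2).$$

Thus Eq. (5) is equivalent to

$$g^{-1/2}\ \text{is concave in }x,\qquad \frac{d^3(xV)}{dx^3}\le0. \tag{A1}$$

The second condition appears in the perturbative study of radial spacings by Martin, Richard and Taxil [17].

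### 2. Examples

Condition (5) is preserved by sums of increasing potentials. Let a bar denote the average with weights $V_i'/V'$, and let $\sigma^2$ be the variance of the exponents $\nu_i$. Then

$$\nu=\overline{\nu_i},\qquad \dot\nu=\overline{\dot\nu_i}+\sigma^2,\qquad 4-\nu^2=\overline{4-\nu_i^2}+\sigma^2,$$

and both inequalities follow from those for the summands.

Hence $\mathcal P$ contains every confining positive combination of $\ln r$ and the powers $r^\nu/\nu$ with $-1\le\nu\le2$. This includes the Cornell potential.

The function $-1/(r^2+k^2)$ saturates the left inequality in Eq. (5). Therefore

$$-\frac{1-e^{-\mu r}}{r}=-\frac2\pi\int_0^\infty\frac{1-\cos\mu k}{r^2+k^2}\,dk$$

also satisfies Eq. (5). The Richardson potential [18] is a positive superposition of these functions plus a linear term, so it belongs to $\mathcal P$.

### 3. Screened potentials

The term $-e^{-\mu r}$ has $\nu=1-\mu r$ and satisfies Eq. (5) for $\mu r\le\sqrt3$. The central potential of Ref. [1] has $\mu=0.576\ {\rm fm}^{-1}$, so it satisfies Eq. (5) up to $b=3$ fm. Beyond $b$ it can be continued to a member of $\mathcal P$ by letting $\nu$ tend to 1 within the band (5).

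To bound the effect of this change, take units with $H=-d^2/dr^2+\dots$ Suppose that two increasing potentials agree for $r\le b$. Suppose also that their levels $E_0,\dots,E_n$ in some partial wave, with $n\le1$, lie at least $\kappa^2$ below $V(b-d)$, where $\kappa d\ge2$.

Beyond $b-d$ each eigenfunction obeys $|u(r+t)|\le e^{-\kappa t}|u(r)|$. Its probability beyond $b-1/\kappa$ is therefore at most $\epsilon=e^{2-2\kappa d}$.

Let $\theta$ fall linearly from 1 to 0 on $[b-1/\kappa,b]$. For $\psi$ in the span of these eigenfunctions,

$$\langle\theta\psi|H-E_n|\theta\psi\rangle=\langle\theta^2\psi|H-E_n|\psi\rangle+\|\theta'\psi\|^2\le2\epsilon\,(\kappa^2+E_n-E_0)\|\psi\|^2 .$$

By the min–max principle, the $n$th level of the other potential is at most $E_n+2\epsilon(\kappa^2+E_n-E_0)/(1-2\epsilon)$. The same holds with the two potentials exchanged.

In Ref. [1] the potential at 1.5 fm is more than 400 MeV above the 1P, 1D, 2P and 1F levels, and $m_b=5110$ MeV. We may thus take $\kappa=7.2\ {\rm fm}^{-1}$ and $d=1.5$ fm. The level shifts are below 10 eV.

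## Appendix B: PROOFS

### 1. Basic identities

Rescale length and energy so that

$$H_l=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+V,\qquad \Delta=1.$$

This leaves Eq. (5), $w$ and $\delta$ unchanged. Let $u_l>0$ be the normalized nodeless eigenfunction and $E_l$ its energy. Write $\langle\cdot\rangle$ for the average with weight $u_L^2$, and define

$$f=\frac{u_L}{u_{L-1}},\qquad h=\frac{u_{L+1}}{u_L},\qquad X=\frac{\dot f}{f},\qquad Y=\frac{\dot h}{h}.$$

The Wronskian of $u_{L-1}$ and $u_L$ satisfies

$$\left(\frac{u_{L-1}u_LX}{r}\right)'=\left(\frac{2L}{x}-1\right)u_{L-1}u_L. \tag{B1}$$

It vanishes at both ends, so $X>0$.

Near the origin $\dot u_l/u_l=l+1+O(r)$, so $X(0)=Y(0)=1$. At large $r$, the ratio $-u_l'/u_l$ is bounded below by a positive constant and is $O(r)$. If $V\to\infty$, this ratio tends to infinity, and integrating Eq. (B1) from infinity gives $X/r\to0$. In that case $f$ and $h$ grow more slowly than any exponential, while the eigenfunctions decay faster than any exponential. These facts justify the integrations by parts below.

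Multiplying Eq. (B1) by $xMf$, with $M$ a test function, and integrating gives

$$\langle M(x-2L-X^2-2X)\rangle=\langle\dot MX\rangle. \tag{B2}$$

Put $\bar X=\langle X\rangle$ and $R=\langle x\rangle$. The choices $M=1$ and $M=1/x$ give

$$R=2L+2\bar X+\langle X^2\rangle,\qquad \left\langle\frac{2L+X^2}{x}\right\rangle=1. \tag{B3}$$

Finally, let $\Omega=1+w$ and $A=d/dr-u_{L-1}'/u_{L-1}$. Then

$$H_{L-1}-E_{L-1}=A^\dagger A,\qquad A^\dagger\chi=-(u_{L-1}\chi)'/u_{L-1}.$$

**Lemma 1.** *For any potential and any real $\tau$,*

$$w\langle X^2\rangle+2L\left[2\tau(\bar X-1)-\tau^2R\right]\le1. \tag{B4}$$

*Proof.* A smooth $\chi$ of compact support can be written as $A\psi$ with $\psi\perp u_{L-1}$. Then

$$\Omega\|\psi\|^2\le\|\chi\|^2\le\|A^\dagger\chi\|\,\|\psi\|,$$

so $\|A^\dagger\chi\|^2\ge\Omega\|\chi\|^2$. By approximation this also holds for $\chi=Xu_L$.

For this choice, Eq. (B1) gives $A^\dagger\chi=u_L(x-2L-X)/r$. The first relation in Eq. (B3) then yields

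$$w\langle X^2\rangle\le-2L+\left\langle\frac{(2L+X)^2}{x}\right\rangle.$$

Now $(2L+X)^2=(2L+1)(2L+X^2)-2L(X-1)^2$. The second relation in Eq. (B3) therefore gives

$$w\langle X^2\rangle+2L\left\langle\frac{(X-1)^2}{x}\right\rangle\le1.$$

Equation (B4) follows from $(X-1)^2/x\ge2\tau(X-1)-\tau^2x$. ∎

### 2. Monotonicity

**Lemma 2.** *If $V\in\mathcal P$, then $X$ is nondecreasing and $q=(X^2-1)/x$ is nonincreasing. In particular,*

$$X\ge1,\qquad 0\le\dot X\le X-1/X. \tag{B5}$$

*The same statements hold for $Y$.*

*Proof.* Put $p=\tfrac12-\dot u_{L-1}/u_{L-1}$. Equation (B1) reads $2pX=\dot X+X^2-2L+x$.

For a positive comparison function $Z(r)$, define $p_0$, $u_0$ and $V_0$ by

$$2p_0Z=\dot Z+Z^2-2L+x,\qquad \frac{\dot u_0}{u_0}=\frac12-p_0,\qquad V_0=E_{L-1}+\frac{p_0^2-\dot p_0-(L-\frac12)^2}{x}.$$

In this proof $u_0$ denotes the comparison solution. It solves the radial equation for $V_0$ with angular momentum $L-1$ and energy $E_{L-1}$.

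Let $B=u_{L-1}u_L\exp\int Z\,dr/r$, and set

$$J_1=\frac{u_{L-1}u_0\,(p-p_0)}{r},\qquad J_2=\frac{B\,(X-Z)}{r}.$$

Direct differentiation gives

$$J_1'=(V_0-V)\,u_{L-1}u_0,\qquad J_2'=\frac{2BZ\,(p-p_0)}{x}. \tag{B6}$$

For both choices of $Z$ below, $J_2$ vanishes at both ends and $J_1$ vanishes at infinity. We say that a function shows a sign pattern if it takes those strict signs at successive points.

*(a) $X$ is nondecreasing.* Suppose not. Then $X-Z$ shows $(+,-)$ for some constant $Z>0$. By Eq. (B6), $J_1$ shows $(+,-,+)$.

At the origin, $p_0-p=(Z-1)(Z+2L)/(2Z)$. So $J_1<0$ near the origin if $Z>1$, and $J_1\to0$ there if $Z\le1$. In either case $J_1'$ shows $(+,-,+,-)$, and hence $V-V_0$ shows $(-,+,-,+)$.

The function $x(V-V_0)$ then has a positive third divided difference in $x$. But $xV_0$ is a quadratic polynomial in $x$, so this contradicts the second condition in Eq. (A1).

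*(b) $q$ is nonincreasing.* Suppose not. Since $q\ge0$ by (a), $X-Z$ shows $(-,+)$ for $Z=\sqrt{1+cx}$ with some $c>0$. Now $J_1$ also vanishes at the origin. By Eq. (B6), $V-V_0$ shows $(+,-,+,-)$. With $g_0=dV_0/dx$, it follows that $g-g_0$ shows $(-,+,-)$.

Put $\zeta=1/Z^2$, $\alpha=(1+1/c)/2$ and $\beta=L+1/(2c)$. Then

$$p_0=\alpha Z-\frac{\beta}{Z}+\frac{1-\zeta}{2},\qquad \dot Z=Z(1-\zeta),\qquad 1-\zeta=cx\zeta.$$

Substitution in the definition of $V_0$ gives

$$V_0={\rm const}-c\,P(\zeta),\qquad P(\zeta)=(\beta^2-\tfrac14)\zeta+2\beta\zeta^{3/2}+\tfrac54\zeta^2 .$$

Hence $g_0=c^2\zeta^2P'(\zeta)>0$.

The function $P'$ is positive and concave, so $m=(P')^{-1/2}$ is convex. Therefore $g_0^{-1/2}=t\,m(1/t)/c$ is convex in $t=1+cx$. By Eq. (A1), $g^{-1/2}-g_0^{-1/2}$ is concave in $x$. It cannot show $(+,-,+)$, which contradicts the pattern of $g-g_0$.

Equation (B5) follows from $X(0)=1$, $\dot X\ge0$ and $\dot q\le0$. Replacing $L$ by $L+1$ gives the statements for $Y$. ∎

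We will use the following observation twice:

(∗) *If $J$ vanishes at both ends and $J'$ is a positive function times a nondecreasing one, then $J\le0$.*

Let $v=fu_L$. The radial equations give $(H_{L+1}-E_L)v=(1-2q)v$, and hence

$$\left(\frac{v\,u_{L+1}(Y-X)}{r}\right)'=v\,u_{L+1}\,(1-\delta-2q). \tag{B7}$$

By Lemma 2 and (∗), $Y\le X$.

Integrating Eq. (B7) gives

$$\int\rho\,(X^2-1-ax)\,dr=0,\qquad \rho=\frac{u_L^2\,hf}{x},\qquad a=\frac{1-\delta}{2}. \tag{B8}$$

### 3. Lower bound in Theorem 1

Suppose that $\delta\le1-2a_0$, that is, $a\ge a_0$. We show that $w\le W(y)$.

The function $X^2-1-ax=x(q-a)$ changes sign at most once, from positive to negative. The function $hf/x$ is nondecreasing, because $X+Y\ge2$. So Eq. (B8) implies

$$\langle m\,(X^2-1)\rangle\ge a\langle mx\rangle\ge a_0\langle mx\rangle \tag{B9}$$

for every nonnegative nonincreasing function $m$.

Next take $M=1/(1+X)$ in Eq. (B2) and use $X\dot X\le X^2-1$. Together with Jensen's inequality, this gives

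$$\left\langle\frac{x}{1+X}\right\rangle\ge\left\langle X+\frac{2L+1}{1+X}\right\rangle\ge\bar X+\frac{2L+1}{1+\bar X}.$$

Equation (B9) with $m=1/(1+X)$ now yields

$$\frac{\bar X^2-1}{\bar X^2+\bar X+2L+1}\ge a_0.$$

The left side increases with $\bar X$, so $\bar X\ge y$.

Equation (B9) with $m=1$ gives $\langle X^2\rangle\ge1+a_0R$. Combined with Eq. (B3), this yields $R\ge R_0$, and thus $\langle X^2\rangle\ge1+a_0R_0$.

Take $\tau=(y-1)/R_0$ in Eq. (B4). Since $R_0\ge y^2+y+2L+1\ge2L+(y-1)^2$, we have $2L\tau^2\le1/4\le w$ and $\tau<1$.

After $R$ is eliminated with Eq. (B3), the left side of Eq. (B4) is affine in $\langle X^2\rangle$ and $\bar X$. The coefficients are $w-2L\tau^2\ge0$ and $4L\tau(1-\tau)\ge0$. We may therefore insert the lower limits $\langle X^2\rangle=1+a_0R_0$ and $\bar X=y$, which correspond to $R=R_0$. The result is

$$w(1+a_0R_0)+\frac{2L(y-1)^2}{R_0}\le1 .$$

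This is $w\le W(y)$, and Eq. (8) follows. ∎

### 4. Upper bound in Theorem 1

Let $u_*$ be the one-node eigenfunction of $H_{L-1}$, chosen negative near the origin, and put $\chi_*=Au_*$. Since $(u_{L-1}\chi_*)'=-\Omega u_{L-1}u_*$, we have $\chi_*>0$. For a smooth function $F$ of polynomial growth we also have

$$\Omega\int u_{L-1}u_*F\,dr=\int u_{L-1}\chi_*F'\,dr. \tag{B10}$$

*Step 1: a lower bound on a mean of $X$.* Equation (B1) gives

$$A^\dagger(rXu_{L-1})=u_{L-1}\left[x+(X-1)^2-2L-1\right].$$

Take the scalar product with $u_*$ and use Eqs. (B10) and (B5):

$$\Omega\int r\,u_{L-1}\chi_*X\,dr=\int u_{L-1}\chi_*\left[2r+2(X-1)X'\right]dr\ge2\int r\,u_{L-1}\chi_*\,dr .$$

So the mean of $X$ with the weight $\rho_*=r\,u_{L-1}\chi_*$ is at least $2/\Omega$.

*Step 2: $\rho/\rho_*$ is nondecreasing.* Put $\Sigma=X+Y$ and $\chi_0=Au_{L+1}=u_{L+1}\Sigma/r$. Then

$$\frac{\rho}{\rho_*}=\frac{f^2}{x\Sigma}\,\frac{\chi_0}{\chi_*}. \tag{B11}$$

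By Eq. (B5) and $Y\le X$,

$$\frac{\dot\Sigma}{\Sigma}\le1-\frac1{XY}\le1-\frac1{X^2}\le2(X-1).$$

The first factor in Eq. (B11) is therefore nondecreasing.

For the second factor, apply $A$ to the relation $A^\dagger Au_{L+1}=[1+\delta-(4L+2)/x]\,u_{L+1}$. This gives

$$AA^\dagger\chi_0=\left[1+\delta-(4L+2)\frac{\Sigma-2}{x\Sigma}\right]\chi_0 .$$

Since $AA^\dagger\chi_*=\Omega\chi_*$, we obtain

$$(\chi_0\chi_*'-\chi_*\chi_0')'=\chi_0\chi_*\left[\delta-w-(4L+2)\frac{\Sigma-2}{x\Sigma}\right].$$

By Lemma 2, $(X-1)/x=q/(1+X)$ is nonnegative and nonincreasing. The same is true of $(Y-1)/x$, while $\Sigma$ is nondecreasing. The bracket is thus nondecreasing, and (∗) shows that $\chi_0/\chi_*$ is nondecreasing.

*Step 3: conclusion.* Let $\langle\cdot\rangle_\rho$ be the normalized mean with weight $\rho$, and put $S=\langle X^2\rangle_\rho$. Since $X$ is nondecreasing, Steps 1 and 2 give $\langle X\rangle_\rho\ge2/\Omega$. Hence $S\ge4/\Omega^2$.

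Equation (B2) with $M=hf/x$, together with $Y\le X$, gives

$$\langle x\rangle_\rho=2L+\langle2X^2+XY\rangle_\rho\le2L+3S.$$

Because $S\ge1$, Eq. (B8) now yields

$$1-\delta=\frac{2(S-1)}{\langle x\rangle_\rho}\ge\frac{2(S-1)}{2L+3S}\ge\frac{4-\Omega^2}{L\Omega^2+6}.$$

This is Eq. (7). ∎

### 5. Proof of Theorem 2

Put $\tau=(y-1)/R_1$ and $\lambda=(w-2L\tau)/(1+y)$. The conditions (9) imply $w>0$ and $\lambda\ge0$.

In Eq. (B4), use

$$w\langle X^2\rangle\ge(w-\lambda)\langle X^2\rangle+\lambda(2y\bar X-y^2).$$

Since $\lambda y+2L\tau=w-\lambda$, Eq. (B3) turns the result into

$$(w-\lambda)(R-2L)-\lambda y^2-4L\tau-2L\tau^2R\le1.$$

The left side is affine in $R$, with slope $\lambda y+2L\tau(1-\tau)>0$. At $R=R_1$ it equals $wy^2+2L(y-1)^2/R_1$, which is at least 1. Hence $R\le R_1$.

Now let $\psi$ be normalized, and put $s=|\langle u_L|\psi\rangle|^2$ and $\gamma=E(1,L)-E_L$. The Cauchy–Schwarz inequality gives $\langle\psi|x^{-1}|\psi\rangle\ge s/R$. Since $H_{L+1}=H_L+(2L+2)/x$,

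$$\langle\psi|H_{L+1}-E_L|\psi\rangle\ge\gamma(1-s)+\frac{(2L+2)\,s}{R}\ge\min\left\{\gamma,\frac{2L+2}{R_1}\right\}.$$

Taking the infimum over $\psi$ and restoring $\Delta$ gives Eq. (10). ∎

## References

[1] J. Segovia, P. G. Ortega, D. R. Entem and F. Fernández, Phys. Rev. D **93**, 074027 (2016), arXiv:1601.05093.

[2] M. Abumusabh *et al.* (Belle and Belle II Collaborations), arXiv:2607.04369.

[3] W.-J. Deng, H. Liu, L.-C. Gui and X.-H. Zhong, arXiv:1607.04696.

[4] S. Godfrey and K. Moats, Phys. Rev. D **92**, 054034 (2015).

[5] R. Lewis and R. M. Woloshyn, arXiv:1204.4675.

[6] S. M. Ryan and D. J. Wilson, arXiv:2008.02656.

[7] A. K. Grant *et al.*, arXiv:hep-ph/9506315.

[8] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997); A. Martin, arXiv:0705.2353.

[9] B. Baumgartner, H. Grosse and A. Martin, Nucl. Phys. B **254**, 528 (1985).

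[10] A. K. Common and A. Martin, Europhys. Lett. **4**, 1349 (1987).

[11] A. Martin and J. Stubbe, Europhys. Lett. **14**, 287 (1991); Nucl. Phys. B **367**, 158 (1991).

[12] E. Seiler, Phys. Rev. D **18**, 482 (1978); C. Bachas, Phys. Rev. D **33**, 2723 (1986).

[13] M. S. Ashbaugh and R. D. Benguria, Ann. Math. **135**, 601 (1992); R. D. Benguria and H. Linde, arXiv:math-ph/0511032.

[14] R. A. Bertlmann and A. Martin, Nucl. Phys. B **168**, 111 (1980).

[15] N. W. Bazley, Phys. Rev. **120**, 144 (1960).

[16] C. Quigg and J. L. Rosner, Phys. Rep. **56**, 167 (1979).

[17] A. Martin, J.-M. Richard and P. Taxil, Nucl. Phys. B **329**, 327 (1990).

[18] J. L. Richardson, Phys. Lett. B **82**, 272 (1979).
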